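\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}

\title{A Short Proof of a Linear Bound for\\ Constrained Ramsey Numbers of Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constrained Ramsey number $f(S,T)$ is the least $n$ for which no edge coloring of $K_n$, however many colors it uses, avoids both a monochromatic $S$ and a rainbow $T$. Jamison, Jiang, and Ling conjectured that $f(S,T)=O(st)$ for trees $S$ and $T$ with $s$ and $t$ edges. When $T$ is the path $P_t$, Loh and Sudakov proved the bound $O(st\log t)$, and Gishboliner, Milojevi\'c, Sudakov, and Wigderson reduced the logarithm to a factor of inverse Ackermann type. We give a short, elementary proof that $f(S,P_t)\le 50st$. This implies both results, and settles the conjecture when $T$ is a path.
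\end{abstract}

\section{Introduction}

When the number of colors is unrestricted, a large edge-colored complete graph need not contain a large monochromatic clique. The Canonical Ramsey Theorem of Erd\H{o}s and Rado \cite{ER} says that only two other patterns have to be allowed. One is a \emph{rainbow} clique, in which no color is repeated. The other is a \emph{lexical} clique, whose vertices can be ordered so that two edges agree in color exactly when their later endpoints coincide.

A large lexical clique contains a rainbow copy of any given tree $T$. Hence, for every graph $S$, all edge colorings of a large enough complete graph $K_n$ contain a monochromatic $S$ or a rainbow $T$. The least such $n$ is the \emph{constrained Ramsey number} $f(S,T)$.

Suppose that $S$ and $T$ are trees with $s$ and $t$ edges. Jamison, Jiang, and Ling \cite{JJL} proved that $f(S,T)$ lies between $\Omega(st)$ and $O(st^2)$, and conjectured that the lower bound gives the right order. A standard construction shows where this order comes from. For $s,t\ge2$, let $m\in\{t-1,t\}$ be even, and color $K_m$ with $m-1$ colors so that each color forms a perfect matching. Blow up each vertex to a set of size $\lfloor s/2\rfloor$, and use the first color inside these sets. There are fewer than $t$ colors, and monochromatic components have at most $s$ vertices, so $f(S,T)>(t-1)\lfloor s/2\rfloor$.

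Later work concentrated on the case where $T$ is the $t$-edge path $P_t$. Wagner \cite{W} obtained $f(S,P_t)=O(s^2t)$. Loh and Sudakov \cite{LS} then showed that $f(S,P_t)\le 3600st\log_2t$ for $t\ge2$; the case $t=1$ is trivial, as a single edge is rainbow. By an inductive refinement of their method, Gishboliner, Milojevi\'c, Sudakov, and Wigderson \cite{GMSW} reached $O_k(st\,\alpha_k(t))$ for every fixed $k$, where $\alpha_k$ is the $k$th function of the inverse Ackermann hierarchy. This is the best previous bound that we know of.

The purpose of this paper is to give a simpler proof of the theorem of Loh and Sudakov. The simpler argument also removes the extra factor entirely.

\begin{theorem}\label{thm:main}
Let $s$ and $t$ be positive integers, and let $S$ be a tree with $s$ edges. If $n\ge 50st$, then every edge coloring of $K_n$, with any number of colors, contains a monochromatic copy of $S$ or a rainbow path with $t$ edges.
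\end{theorem}

Let us explain what is borrowed and what is new. The idea of directing edges so that directed paths become rainbow goes back to Wagner \cite{W}. We use it in the form given by Loh and Sudakov, who reduced the problem to finding directed paths of large total length, each preceded by an edge of its own ``rogue'' color. Our Lemmas \ref{lem:structure} and \ref{lem:link} are versions of their Lemmas 2.2 and 2.3, and we prove both in full.

The new part is the search for these paths, in Section \ref{sec:find}. In \cite{LS} the paths are grown simultaneously, using a median order, a greedy rainbow matching, a dyadic decomposition, and a randomized extension step. We take a largest family of paths, so that it suffices to improve just one of them. A single random choice then shows that an improvement exists. We quote only two textbook facts.

\begin{description}
\item[R\'edei's theorem \cite{R}.] The vertices of any tournament can be covered by one directed path.
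\item[Tur\'an's theorem \cite{T}.] A graph with $N$ vertices and average degree at most $d$ has an independent set of size at least $N/(d+1)$.
\end{description}

\section{Proof of Theorem \ref{thm:main}}

Suppose that the theorem fails, and fix a coloring of $K_n$, with $n\ge50st$, in which there is no monochromatic $S$ and every rainbow path has at most $t$ vertices. The tree $S$ enters the proof only through the following standard observation.

\begin{lemma}\label{lem:own}
Each edge can be assigned to one of its endpoints, called its \textbf{owner}, so that every vertex owns at most $s-1$ edges of each color.
\end{lemma}

\begin{proof}
A graph of minimum degree at least $s$ contains $S$, which can be embedded greedily. So, for any fixed color, we can delete the vertices one by one, always choosing a vertex that meets at most $s-1$ remaining edges of that color. Make it the owner of those edges.
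\end{proof}

Fix such an assignment. We first find a large set of vertices in which certain paths, which we call segments, can be joined into one rainbow path. We then show that this set has room for too many vertices on segments.

\subsection{Reducing to directed paths}

In the set we construct, each vertex is labeled by a color. Apart from fewer than $t$ exceptional colors, an edge between different labels takes its color from one of its ends.

\begin{lemma}\label{lem:structure}
There are a set $R$ of fewer than $t$ colors, a set $U$ of at least $13st$ vertices, and a color $c(x)\notin R$ for each $x\in U$, called the \textbf{label} of $x$, with the following properties.
\begin{description}
\item[(i)] No label is shared by more than $s$ vertices.
\item[(ii)] For all $x,y\in U$, there are at least $t$ vertices $z\notin U$ such that $xz$ has color $c(x)$ and $yz$ has color $c(y)$.
\item[(iii)] If $x,y\in U$ and $c(x)\ne c(y)$, then the color of $xy$ lies in $R\cup\{c(x),c(y)\}$.
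\end{description}
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices that own at least $17st$ edges. If $b$ vertices lie outside $A$, then counting the edges among them gives $\binom b2\le(17st-1)b$. Thus $b<34st$ and $|A|\ge16st$.

Among the rainbow paths that end in $A$, single vertices included, choose a longest one $P$, and let $v\in A$ be its last vertex. Let $R$ be the set of colors on $P$, and put $Z=A\setminus V(P)$. Since $P$ has at most $t$ vertices, $|R|<t$ and $|Z|\ge15st$. Call an edge an \emph{$R$-edge} if its color is in $R$. Every vertex owns at most $(s-1)t$ such edges.

Let $X$ be the set of vertices $x\notin V(P)$ such that $vx$ is owned by $v$ and is not an $R$-edge. Then
\[
|X|\ge 17st-(s-1)t-t=16st.
\]
For $x\in X$, let $c(x)$ be the color of $vx$. These labels satisfy (i), by Lemma \ref{lem:own}. The path $Px$ is rainbow, so the maximality of $P$ gives $X\cap A=\emptyset$. It also shows that for $x\in X$ and $z\in Z$ the path $Pxz$ is not rainbow. Hence $xz$ is an $R$-edge or has color $c(x)$.

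The vertices of $Z$ own at most $st|Z|$ $R$-edges in all, so at most $3st$ vertices of $X$ meet more than $|Z|/3$ of these edges. Remove those vertices from $X$ to obtain $U$, with $|U|\ge13st$. Counting also the edges that it owns itself, each vertex of $U$ is joined to $Z$ by at most $|Z|/3+st$ $R$-edges. So for any $x,y\in U$, at least $|Z|/3-2st\ge t$ vertices $z\in Z$ are joined to neither $x$ nor $y$ by an $R$-edge. These vertices are as required in (ii).

Finally, if $x$ and $y$ violated (iii), then for any such $z$ the path $Pxyz$ would be rainbow and would end in $A$, contrary to the choice of $P$.
\end{proof}

Consider an edge $xy$ in $U$ with $c(x)\ne c(y)$. Following \cite{LS}, we call it \emph{rogue} if its color is in $R$. Otherwise, by (iii), its color is the label of exactly one endpoint, and we direct it away from that endpoint. Thus an edge $x\to y$ has color $c(x)$. Edges between vertices with equal labels are neither rogue nor directed.

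\begin{definition*}
For $r\in R$, an \textbf{$r$-segment} is a path $x_0x_1\ldots x_k$ in $U$, with $k\ge1$ and all labels distinct, such that $x_0x_1$ has color $r$ and $x_1\to\cdots\to x_k$ is a directed path. A \textbf{packing} is a family consisting of at most one $r$-segment for each $r\in R$, in which no label appears on two different segments.
\end{definition*}

\begin{lemma}\label{lem:link}
Every packing has at most $t$ vertices in total.
\end{lemma}

\begin{proof}
List the segments in any order. Join the last vertex of each to the first vertex of the next through a vertex outside $U$ given by (ii). There are fewer than $t$ segments, so these connecting vertices can be chosen distinct, and we obtain a path.

The rogue edges of this path have distinct colors from $R$. Every other edge is colored by the label of one of its endpoints. In a segment $x_0\ldots x_k$, the label of $x_0$ is used only on the edge before $x_0$, and for $i\ge1$ the label of $x_i$ is used only on the edge after $x_i$. The labels are distinct and lie outside $R$, so the path is rainbow. It therefore has at most $t$ vertices.
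\end{proof}

\subsection{Finding a longer segment}\label{sec:find}

Choose a packing with as many vertices as possible. Let $\ell_r$ be the number of vertices in its $r$-segment, with $\ell_r=0$ if it has none. Let $W$ be the set of vertices of $U$ whose labels do not appear in the packing. By Lemma \ref{lem:link} and property (i),
\[
|W|\ge|U|-st\ge12st.
\]

Let $m_r$ be the largest number of vertices in an $r$-segment inside $W$, again $0$ if there is none. Then $m_r\le\ell_r$. Indeed, any $r$-segment inside $W$ may be put into the packing, once the old $r$-segment (if any) is discarded. Consequently $\sum_{r\in R}m_r\le\sum_{r\in R}\ell_r\le t$. The next lemma now gives $|W|<12st$, a contradiction which completes the proof of the theorem.

\begin{lemma}\label{lem:key}
We have $|W|<6s\bigl(t+\sum_{r\in R}m_r\bigr)$.
\end{lemma}

\begin{proof}
For $x\in W$, let $D(x)$ be the set of rogue edges inside $W$ that are owned by $x$. Independently for each $x$, choose an edge $xx'\in D(x)$ uniformly at random, and call its color the \emph{type} of $x$. If $D(x)$ is empty, set $x'=x$ and give $x$ a special type $*\notin R$. Say that $x$ \emph{objects} to another vertex $y\in W$ if
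\begin{description}
\item[(a)] $c(y)\in\{c(x),c(x')\}$, or
\item[(b)] $xy\in D(x)$, and $x$ and $y$ have the same type.
\end{description}

Fix $x$. By (i), at most $2s-1$ vertices $y\ne x$ satisfy (a). Now consider an edge $xy\in D(x)$. Whatever the type of $y$ is, $x$ receives that type with probability at most $s/|D(x)|$, by Lemma \ref{lem:own}. Summing over $D(x)$, we see that the expected number of vertices satisfying (b) is at most $s$.

We may therefore fix the choices so that there are at most $(3s-1)|W|$ objections in all. Join two vertices of $W$ if either objects to the other. This graph has average degree at most $6s-2$, so by Tur\'an's theorem it has an independent set $I$ with $|I|>|W|/(6s)$.

Consider all the vertices of $I$ of one type, and suppose that there are $k\ge1$ of them. Their labels are distinct by (a), and they span no rogue edge by (b). Thus they form a tournament, and R\'edei's theorem arranges them in a directed path $x_1\to\cdots\to x_k$. This path is rainbow, so $k\le t$; we use this bound for the type $*$. If the type is $r\in R$, then $x_1'x_1$ is a rogue edge of color $r$. The label of $x_1'$ differs from that of $x_1$ because the edge is rogue, and from those of $x_2,\ldots,x_k$ by (a). Hence $x_1'x_1\ldots x_k$ is an $r$-segment inside $W$, and $k\le m_r$.

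Adding up over all types gives $|W|/(6s)<|I|\le t+\sum_{r\in R}m_r$.
\end{proof}

\section{Concluding remarks}

We have not tried to optimize the constant $50$. Together with the construction in the introduction, Theorem \ref{thm:main} shows that $f(S,P_t)=\Theta(st)$ for all trees $S$ whenever $s,t\ge2$. Taking $S=P_t$ also bounds the Erd\H{o}s--Rado number of $P_t$, studied in \cite{GMSW}, by $50t^2$.

Since we used $S$ only in Lemma \ref{lem:own}, the proof gives the following statement. If a tournament on at least $50st$ vertices is edge-colored so that each vertex has fewer than $s$ outgoing edges of each color, then its underlying graph has a rainbow $t$-edge path. It would be interesting to know whether $O(st)$ vertices force a rainbow copy of every $t$-edge tree in this setting. That would imply the full conjecture of Jamison, Jiang, and Ling, which to our knowledge is still open.

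\end{document}
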